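\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Ehr}{\mathrm{E}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\ord}{ord}

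\title{Graded Ehrhart series of matroid polytopes need not be rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Rhoades used orbit harmonics to attach a $q$-Ehrhart series and a harmonic algebra to every lattice polytope. They conjectured that the series is rational and that the algebra is finitely generated. Both statements are known for the base polytopes of uniform matroids and, more generally, of positroids. We show that both fail for matroids in general. There is a gammoid, hence a matroid representable over $\QQ$, whose $q$-Ehrhart series is not even D-finite. The proof recovers the dimensions of linear systems with prescribed multiplicities along arbitrary rational subspaces from signed combinations of $q$-Ehrhart polynomials of gammoids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N$ be a finite set and let $\CC[x_N]$ be the polynomial ring in variables $x_i$, $i\in N$. Given a finite set $\cZ\subseteq\CC^N$, the top-degree components of the polynomials vanishing on $\cZ$ generate a homogeneous ideal. The quotient by this ideal is the \emph{orbit harmonics ring} $R(\cZ)$. It has dimension $|\cZ|$, so its Hilbert series $\Hilb(\cZ;q)=\sum_j q^j\dim R(\cZ)_j$ is a $q$-analogue of $|\cZ|$.

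Reiner and Rhoades \cite{RR} applied this construction to the dilates of a lattice polytope $P\subseteq\RR^N$. They defined
\[
i_P(m;q)=\Hilb(mP\cap\ZZ^N;q),\qquad \Ehr_P(t,q)=\sum_{m\ge0}i_P(m;q)\,t^m .
\]
At $q=1$, the \emph{$q$-Ehrhart series} $\Ehr_P(t,q)$ becomes the classical Ehrhart series. They also constructed a bigraded subalgebra $\cH_P$ of a polynomial ring, the \emph{harmonic algebra}, whose Hilbert series is $\Ehr_P(t,q)$. Their two main conjectures begin with the following assertions.

\begin{conjecture}[{\cite[Conjectures 1.1 and 5.5]{RR}}]\label{conj:RR}
Let $P$ be a lattice polytope.
\begin{enumerate}
\item[(a)] The series $\Ehr_P(t,q)$ is a rational function.
\item[(b)] The algebra $\cH_P$ is finitely generated.
\end{enumerate}
\end{conjecture}

For any given $P$, statement (b) implies statement (a). The full conjectures go on to predict a reciprocity law, the Cohen--Macaulay property and the canonical module.

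Cavey \cite{Cavey} found a lattice triangle for which (b) fails, and posed the problem of deciding which polytopes satisfy it. For the standard families of combinatorial polytopes, the answers so far have been positive. Reiner and Rhoades treated order polytopes and chain polytopes, and Crowley and Partida \cite{CP} treated unimodular zonotopes. Libman and Miller \cite{LM} proved (a) and (b) for hypersimplices, which are the base polytopes of uniform matroids. Konoike, Miyashita and Tani \cite{KMT} then proved both for all alcoved polytopes of type $A$. Up to a unimodular change of coordinates, this class contains the base polytope of every positroid; see \cite{ARW}.

We settle the case of arbitrary matroids. The \emph{base polytope} $P_M$ of a matroid $M$ is the convex hull of the indicator vectors of its bases. Our method is to show that these polytopes record the following dimension counts.

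\begin{definition}\label{def:arr}
A \emph{weighted arrangement} $\cA$ in $\CC^N$ consists of an integer $d\ge0$ and a finite list of pairs $(L_a,\mu_a)$, where $L_a\subseteq\CC^N$ is a linear subspace and $\mu_a\ge0$ is an integer. It is \emph{rational} if every $L_a$ is spanned by integer vectors. For $m\ge1$, put
\[
h_\cA(m)=\dim\{f\in\CC[x_N]_{md}:\ \text{$f$ vanishes to order at least $m\mu_a$ along $L_a$ for all $a$}\}.
\]
\end{definition}

We prove the following.
\begin{itemize}
\item Both parts of Conjecture~\ref{conj:RR} fail for matroid base polytopes, and so for $0/1$-polytopes. More strongly, there is a gammoid $M$ such that $\Ehr_{P_M}(t,q)$ satisfies no nonzero linear differential equation in $t$ with coefficients in $\QQ[t,q]$ (Theorem~\ref{thm:main}).
\item For every rational weighted arrangement $\cA$, there are gammoids $M_1,\dots,M_s$, polynomials $c_1,\dots,c_s$ and $\gamma\neq0$, and integers $\alpha_1,\dots,\alpha_s,\delta$ such that
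\begin{equation}\label{eq:intro}
\sum_{j=1}^s c_j(m)\,q^{\alpha_jm+\delta}\,i_{P_{M_j}}(m;q^{-1})\ \in\ \gamma(m)\,h_\cA(m)+q\,\ZZ[q]
\end{equation}
for all large $m$ (Theorem~\ref{thm:universal}).
\end{itemize}
The first statement follows from the second, applied to ten planes in $\CC^4$ for which $h_\cA(m)/m^3$ has an irrational limit. The argument gives a finite list of very large gammoids, at least one of which is a counterexample. It does not say which one.

The proof of \eqref{eq:intro} has two stages. We first realize $h_\cA(m)$ as the top coefficient of $i_Q(m;q)$, where $Q$ is a Minkowski sum of hypersimplices. We then split each coordinate of $Q$ into many $0/1$ coordinates to obtain a matroid. Splitting replaces $i_Q(m;q)$ by a weighted sum over truncations of $mQ$, and we have no control over the truncated terms. However, the weights are discrete splines. If we split many different translates of $Q$, these splines become linearly dependent, and the corresponding signed combination cancels every truncated term.

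Section~\ref{sec:background} collects the standard facts we need. Section~\ref{sec:top} carries out the first stage and works out the example of ten planes. Section~\ref{sec:matroids} carries out the second stage and proves the main theorem. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Background}\label{sec:background}

For $z\in\CC^N$ and $T\subseteq N$, write $z(T)=\sum_{i\in T}z_i$ and $|z|=z(N)$. The indicator vector of $T$ is $\one_T$, and $\one=\one_N$.

\subsection{Orbit harmonics}
Let $\CC[\cZ]_{\le j}$ be the space of functions on $\cZ$ given by polynomials of degree at most $j$. Then
\[
R(\cZ)_j\cong\CC[\cZ]_{\le j}/\CC[\cZ]_{\le j-1};
\]
see \cite[Section 2]{RR}. It follows that $\Hilb(\cZ;q)$ is unchanged when $\cZ$ is translated. For $\cZ\subseteq\ZZ^N$, it is the same over every field of characteristic zero. We put $\Hilb(\varnothing;q)=0$.

\subsection{Orders of vanishing}
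Let $\ord_xf$ be the lowest degree occurring in the Taylor expansion of $f$ at the point $x$, with $\ord_x0=\infty$. For a linear subspace $L$, let $\ord_Lf=\min_{x\in L}\ord_xf$. For $T\subseteq N$, put
\[
O_T=\{x: x_i=0\text{ for all }i\in T\},\qquad \Lambda_T=\{x: x_i=x_j\text{ for all }i,j\in T\}.
\]
We use three elementary facts.
\begin{enumerate}
\item[(O1)] The order $\ord_{O_T}f$ is the minimum of $z(T)$ over the monomials $x^z$ of $f$. A linear change of coordinates then shows, for every $L$, that $\ord_L$ is additive on products and that $\ord_xf=\ord_Lf$ on a dense Zariski open subset of $L$.
\item[(O2)] A nonzero form $f$ of degree $k$ has $\ord_xf\le k$, with equality exactly when $f$ is invariant under translation by $\CC x$.
\item[(O3)] The order at a point is preserved by pulling back along a submersion, and by multiplying by a function that is nonzero at the point. In particular, $\ord_L(g\circ\rho)=\ord_{\rho(L)}g$ for a surjective linear map $\rho$.
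\end{enumerate}
We call $f$ \emph{translation invariant} if it is invariant under translation by $\CC\one$. For nonempty $T$ we have $\Lambda_T=O_T+\CC\one$, so
\begin{equation}\label{eq:diag}
\ord_{\Lambda_T}f=\ord_{O_T}f\qquad\text{if $f$ is translation invariant.}
\end{equation}

\subsection{Polytopes and matroids}
For $S\subseteq N$ and $1\le r\le|S|$, the \emph{hypersimplex} $\Delta_{r,S}\subseteq\RR^N$ consists of the vectors $z\in[0,1]^N$ supported on $S$ with $|z|=r$. A \emph{hypersimplex sum} is a finite Minkowski sum of hypersimplices, with repetitions allowed. For such a polytope $Q$, let $\nu_Q(T)=\min_{z\in Q}z(T)$. The function $\nu_Q$ is additive under Minkowski sums, and
\begin{equation}\label{eq:nu}
\nu_{\Delta_{r,S}}(T)=\max\{0,\,r-|S\setminus T|\}.
\end{equation}
A hypersimplex sum is a generalized permutohedron, so by \cite[Section 6]{Post}
\begin{equation}\label{eq:facets}
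Q=\{z\in\RR^N:\ |z|=\nu_Q(N)\text{ and }z(T)\ge\nu_Q(T)\text{ for all }T\subseteq N\}.
\end{equation}

Take a directed graph with a set of sources and a set of terminals. Call a set of terminals independent if it is the set of endpoints of vertex-disjoint paths starting at sources. These are the independent sets of a matroid, called a \emph{gammoid}. Every gammoid is representable over $\QQ$ \cite{Mason}.

\subsection{Power series}
We call $F\in\QQ(q)[[t]]$ \emph{D-finite} if it is annihilated by a nonzero linear differential operator in $t$ with coefficients in $\QQ[t,q]$. Rational and algebraic series are D-finite. The D-finite series form a $\QQ(q)$-vector space that is closed under $t\frac{d}{dt}$ \cite[Section 6.4]{Stanley}. They are also closed under the substitutions $q\mapsto q^{-1}$ and $t\mapsto q^\alpha t$ for $\alpha\in\ZZ$.

\begin{lemma}\label{lem:series}
Let $F\in\ZZ[q][[t]]$ and write $F(t,0)=\sum_m f_mt^m$. Suppose that $f_m\sim c\,m^D$, where $D\ge0$ is an integer and $c$ is irrational. Then $F$ is not D-finite.
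\end{lemma}

\begin{proof}
Suppose an operator annihilates $F$. We may assume that its coefficients are not all divisible by $q$. Setting $q=0$ gives a nonzero differential equation for $F(t,0)$. So $F(t,0)$ continues analytically across all but finitely many points of the unit circle.

The P\'olya--Carlson theorem \cite{Carlson} states that a power series with integer coefficients and radius of convergence $1$ is either rational or has the unit circle as a natural boundary. Hence $F(t,0)$ is rational, and it lies in $\QQ(t)$ because its coefficients are rational. The limit of $(1-t)^{D+1}F(t,0)$ as $t\to1^-$ is therefore a rational number. But this limit is $D!\,c$.
\end{proof}

\section{Top-degree components}\label{sec:top}

In this section we express $h_\cA(m)$ as the top coefficient of $i_Q(m;q)$ for a hypersimplex sum $Q$.

\subsection{Translation invariant forms}
The description of $R(\cZ)$ by orders of vanishing at $\one$ goes back to de Boor and Ron \cite{dBR}, and Cavey \cite{Cavey} used it in graded Ehrhart theory. We need only the top degree. For rook placements, Zhu \cite{Zhu} describes the top degree dually, as the cokernel of an up operator.

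\begin{lemma}\label{lem:top}
Let $\cZ\subseteq\ZZ_{\ge0}^N$ be a finite set with $|z|=k$ for all $z\in\cZ$. Then $R(\cZ)_j=0$ for $j>k$. Moreover, $\dim R(\cZ)_k$ is the dimension of the space of translation invariant forms in the span of $\{x^z:z\in\cZ\}$.
\end{lemma}

\begin{proof}
A vector $c\in\CC^\cZ$ defines a functional $p\mapsto\sum_zc_zp(z)$ on $\CC[\cZ]$ and a form $f_c=\sum_zc_zx^z$. The functional sends the polynomial $\prod_i z_i(z_i-1)\cdots(z_i-\alpha_i+1)$ to $(\partial^\alpha f_c)(\one)$. So it annihilates $\CC[\cZ]_{\le j-1}$ exactly when $\ord_{\one}f_c\ge j$.

We apply (O2) twice. For $j=k+1$ the condition forces $c=0$, so $\CC[\cZ]_{\le k}=\CC[\cZ]$. For $j=k$ it says that $f_c$ is translation invariant.
\end{proof}

\subsection{Reduction to diagonals}
For a set partition $\pi$ of $N$, let $L_\pi$ be the span of the vectors $\one_B$ with $B\in\pi$. We call such a subspace a \emph{flat}.

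\begin{lemma}\label{lem:flats}
For every rational weighted arrangement $\cA$, there is a weighted arrangement $\cB$ of flats with $h_\cB=h_\cA$.
\end{lemma}

\begin{proof}
Say that $\cA$ lies in $\CC^r$ and has degree $d$. Choose $\ell\ge1$ such that $U=[-\ell,\ell]^r\cap\ZZ^r$ contains a spanning set $U_a$ of each $L_a$. Let $N=U\times\{1,2,3\}$, and define a surjection $\rho:\CC^N\to\CC^r$ on the standard basis by $\rho(e_{v,i})=v$. Call $S\subseteq N$ \emph{balanced} if $\rho(\one_S)=0$. The set $N$ is balanced, so the complement of a balanced set is balanced.

We claim that the span $W$ of the vectors $\one_S$, for $S$ balanced, equals $\ker\rho$. Modulo $W$, we have $e_{v,i}\equiv-e_{-v,j}$ whenever $i\neq j$. Since three values of $j$ are available, the class $\bar v$ of $e_{v,i}$ does not depend on $i$, and $\overline{-v}=-\bar v$. If $u,v,u+v\in U$, the balanced set $\{(u,1),(v,2),(-u-v,3)\}$ gives $\overline{u+v}=\bar u+\bar v$. So $\CC^N/W$ is spanned by the classes of the $r$ unit vectors, and the claim follows.

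Let $\cB$ have degree $d$ and consist of the following flats:
\begin{itemize}
\item the span of $\one_S$ and $\one_{N\setminus S}$, with multiplicity $d$, for each balanced $S$;
\item the span of $\one$ and the vectors $e_{v,1}$ with $v\in U_a$, with multiplicity $\mu_a$, for each $a$.
\end{itemize}
By (O2) and the claim, a form of degree $md$ satisfies the conditions of the first kind exactly when it equals $g\circ\rho$ for some form $g$. The map $\rho$ sends the $a$-th flat of the second kind onto $L_a$. By (O3), the remaining conditions therefore say that $\ord_{L_a}g\ge m\mu_a$.
\end{proof}

Let $\mu:2^N\to\ZZ_{\ge0}$ be a function that vanishes on all sets of size at most $1$, where $|N|\ge2$. Put
\[
h_\mu(m)=\dim\{f\in\CC[x_N]_{m\mu(N)}:\ \ord_{\Lambda_T}f\ge m\mu(T)\text{ whenever }|T|\ge2\}.
\]
By (O2), the condition for $T=N$ says that $f$ is translation invariant. These spaces are linear systems on Kapranov's model of $\overline M_{0,|N|+1}$ \cite{Kap}, although we will not need this. The use of a quotient of tori in the next proof follows an idea of Castravet and Tevelev \cite{CT}.

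\begin{lemma}\label{lem:diagonals}
For every weighted arrangement $\cB$ of flats, there is a function $\mu$ as above, on the subsets of a larger set, with $h_\mu=h_\cB$.
\end{lemma}

\begin{proof}
Let $\cB$ lie in $\CC^N$, have degree $d$, and consist of the pairs $(L_{\pi_a},\mu_a)$ for $1\le a\le p$. We may assume $|N|\ge2$, as holds for the arrangements produced by Lemma~\ref{lem:flats}. By repeating a pair, we may also assume $p\ge2$. Put
\[
J=N\sqcup\{(a,B):1\le a\le p,\ B\in\pi_a\},\qquad k=d+d\sum_{a=1}^p(|\pi_a|-1).
\]
Define an injective linear map $\Phi:\CC[x_N]_{md}\to\CC[y_J]_{mk}$ by
\[
\Phi(x^z)=\prod_{i\in N}y_i^{z_i}\prod_{(a,B)}y_{a,B}^{\,md-z(B)}.
\]

\emph{The image of $\Phi$.} Let $\mathcal T$ consist of $N$ and all the sets $B\cup\{(a,B)\}$. Each is a nonempty proper subset of $J$. The image of $\Phi$ is spanned by the monomials $y^w$ of degree $mk$ with $w(T)=md$ for all $T\in\mathcal T$. By (O1), a form $F$ of degree $mk$ lies in the image exactly when
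\begin{equation}\label{eq:image}
\ord_{O_T}F\ge md\quad\text{and}\quad \ord_{O_{J\setminus T}}F\ge m(k-d)\qquad\text{for all }T\in\mathcal T.
\end{equation}

\emph{Orders of vanishing.} Let $B_a(i)$ be the block of $\pi_a$ containing $i$. The map
\[
\phi:(\CC^*)^J\to(\CC^*)^N,\qquad \phi(y)_i=y_i\prod_{a=1}^p y_{a,B_a(i)}^{-1},
\]
is a submersion, and $\Phi(g)=\big(\prod y_{a,B}\big)^{md}\cdot(g\circ\phi)$ on the torus.

Let $T_a=J\setminus\{(a,B):B\in\pi_a\}$. If all coordinates of $y$ indexed by $T_a$ equal $\lambda$, then $\phi(y)_i=\lambda^{2-p}/y_{a,B_a(i)}$. So $\phi$ maps $\Lambda_{T_a}\cap(\CC^*)^J$ onto $L_{\pi_a}\cap(\CC^*)^N$. These sets are dense in the two subspaces, so (O1) and (O3) give
\[
\ord_{\Lambda_{T_a}}\Phi(g)=\ord_{L_{\pi_a}}g.
\]
Thus $h_\cB(m)$ is the dimension of the space of forms $F\in\CC[y_J]_{mk}$ that satisfy \eqref{eq:image} and have $\ord_{\Lambda_{T_a}}F\ge m\mu_a$ for all $a$.

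\emph{Adding an origin.} Let $J'=J\sqcup\{*\}$, and define $\psi:\CC^{J'}\to\CC^J$ by $\psi(x)_j=x_j-x_*$. Composition with $\psi$ identifies forms on $\CC^J$ with translation invariant forms on $\CC^{J'}$. For $T\subseteq J$ we have $\psi(\Lambda_T)=\Lambda_T$ and $\psi(\Lambda_{T\cup\{*\}})=O_T$. By (O3), each of our conditions becomes a lower bound on the order along some $\Lambda_T$ with $T\subsetneq J'$ and $|T|\ge2$.

Put $\mu(J')=k$. For every other $T$, let $m\mu(T)$ be the largest bound imposed on $\Lambda_T$, or $0$ if there is none. Then $\mu$ does not depend on $m$, and $h_\mu=h_\cB$.
\end{proof}

\subsection{Hypersimplex sums}
The function $\mu$ need not be of the form $\nu_Q$. We correct it by multiplying all forms by a product of Vandermonde determinants. The M\"obius inversion below is the one used for signed Minkowski sums in \cite{ABD}.

\begin{theorem}\label{thm:sums}
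For every rational weighted arrangement $\cA$, there are a hypersimplex sum $Q$ and an integer $k$ such that, for all $m\ge1$,
\[
i_Q(m;q)=h_\cA(m)\,q^{mk}+(\text{terms of lower degree}).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:flats} and \ref{lem:diagonals}, we have $h_\cA=h_\mu$ for some $\mu:2^N\to\ZZ_{\ge0}$. Write $\mu(T)=\sum_{S\subseteq T}y_S$ with $y_S\in\ZZ$. Then $y_S=0$ for $|S|\le1$. Define
\[
Q=\sum_{y_S>0}y_S\,\Delta_{1,S}+\sum_{y_S<0}|y_S|\sum_{r=2}^{|S|-1}\Delta_{r,S},
\qquad
V=\prod_{y_S<0}\ \prod_{\substack{i,j\in S\\ i<j}}(x_i-x_j)^{|y_S|},
\]
using any total order on $N$.

By \eqref{eq:nu}, the number $\nu_{\Delta_{1,S}}(T)$ is $1$ if $S\subseteq T$ and $0$ otherwise. Also $\sum_{r=1}^{|S|-1}\nu_{\Delta_{r,S}}(T)=\binom{|S\cap T|}{2}$. Writing $\nu=\nu_Q$, we obtain
\begin{equation}\label{eq:numu}
\nu(T)=\mu(T)+\sum_{y_S<0}|y_S|\binom{|S\cap T|}{2}=\mu(T)+\ord_{\Lambda_T}V .
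\end{equation}
In particular, $\nu$ vanishes on sets of size at most $1$.

Let $k=\nu(N)$. By Lemma~\ref{lem:top}, the polynomial $i_Q(m;q)$ has degree at most $mk$. By the same lemma and \eqref{eq:facets}, its coefficient of $q^{mk}$ is the dimension of the space of translation invariant forms of degree $mk$ whose exponents satisfy $z(T)\ge m\nu(T)$ for all $T$. By (O1) and \eqref{eq:diag}, this dimension is $h_\nu(m)$.

Finally, \eqref{eq:numu} with $|T|=2$ shows that every form counted by $h_\nu(m)$ is divisible by $V^m$. Orders are additive, and $\deg V=\nu(N)-\mu(N)$. So \eqref{eq:numu} shows that division by $V^m$ is a linear bijection onto the space counted by $h_\mu(m)$.
\end{proof}

\subsection{An arrangement with irrational growth}
We use the standard theory of anticanonical rational surfaces (see Harbourne \cite{Har}), and include the short arguments that we need. Obtaining an irrational volume by summing across the boundary of a round cone is an idea of Cutkosky \cite{Cut}.

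Let $X$ be the blow-up of $\mathbb P^2$ at the ten points $p_i=(1:i:i^3)$, $1\le i\le10$. Let $H$ be the class of a line and let $E_1,\dots,E_{10}$ be the exceptional curves. The $p_i$ are smooth points of the irreducible cubic $x^2z=y^3$. Its strict transform $C$ has class $3H-\sum E_i=-K_X$, and $C^2=-1$. For a divisor class $D$, put
\[
D'=D+(D\cdot C)\,C,
\]
so that $D'\cdot C=0$. Let $\mathcal P$ be the set of real classes $D$ with $D^2\ge0$ and $D\cdot H\ge0$. The intersection form has signature $(1,10)$. Hence $\mathcal P$ is a convex cone, and any two of its elements have nonnegative intersection.

\begin{lemma}\label{lem:curves}
Every irreducible curve $\Gamma\ne C$ on $X$ satisfies $\Gamma\cdot C\ge1$. Moreover, $D'\in\mathcal P$ for every effective divisor $D$.
\end{lemma}

\begin{proof}
We have $E_i\cdot C=1$. Suppose that $\Gamma$ is the strict transform of a plane curve $g=0$ of degree $j\ge1$, and that $\Gamma$ is disjoint from $C$. Then $g$ can vanish on the cubic only at the points $p_i$. In particular $g(0,0,1)\ne0$, so the polynomial $g(1,u,u^3)$ has degree $3j$. It has no term $u^{3j-1}$, so its roots sum to zero. But its roots lie in $\{1,\dots,10\}$. This contradiction proves the first statement.

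The map $D\mapsto D'$ is linear and $C'=0$. So it suffices to prove the second statement for an irreducible curve $\Gamma\neq C$. Let $c=\Gamma\cdot C\ge1$. Adjunction gives $\Gamma^2\ge c-2$, and therefore
\[
(\Gamma')^2=\Gamma^2+c^2\ge c^2+c-2\ge0.
\]
Also $\Gamma'\cdot H=\Gamma\cdot H+3c>0$.
\end{proof}

\begin{lemma}\label{lem:h0}
Let $D$ be a divisor on $X$ with $D\cdot C\le0$. If $D'\notin\mathcal P$, then $h^0(D)=0$. If $D'\in\mathcal P$ and $(D')^2>0$, then $h^0(D)=1+\frac12(D')^2$.
\end{lemma}

\begin{proof}
The first statement is contained in Lemma~\ref{lem:curves}. For the second, put $c=-D\cdot C$. We have $(D-iC)\cdot C<0$ for $0\le i<c$, so $h^0(D)=h^0(D-cC)=h^0(D')$.

An effective divisor in $|D'|$ is nonzero and has intersection $0$ with $C$. By Lemma~\ref{lem:curves}, it must contain $C$. Hence $h^0(D')=h^0(D'-C)=h^0(K_X+D')$.

For every irreducible curve $\Gamma$ we have $D'\cdot\Gamma=D'\cdot\Gamma'\ge0$. So $D'$ is nef, and it is big because $(D')^2>0$. By Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz}, the divisor $K_X+D'$ has no higher cohomology. Since $K_X\cdot D'=0$, Riemann--Roch gives $h^0(K_X+D')=1+\frac12(D')^2$.
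\end{proof}

\begin{proposition}\label{prop:example}
Let $\cA_0$ be the weighted arrangement in $\CC^4$ of degree $8$ with subspaces
\[
L_i=\mathrm{span}\{(1,i,i^3,0),\,(0,0,0,1)\},\qquad 1\le i\le10,
\]
and multiplicities $\mu_1=\dots=\mu_4=3$ and $\mu_5=\dots=\mu_{10}=2$. Then
\[
h_{\cA_0}(m)\sim\frac{12\sqrt6-8}{75}\,m^3 .
\]
\end{proposition}

\begin{proof}
Expand a form of degree $8m$ in powers of the last variable. It has order at least $m\mu_i$ along $L_i$ exactly when each coefficient has multiplicity at least $m\mu_i$ at $p_i$. Hence
\[
h_{\cA_0}(m)=\sum_{j=0}^{8m}h^0(D_j),\qquad D_j=jH-m\sum_i\mu_iE_i .
\]
We have $\sum\mu_i=24$ and $\sum\mu_i^2=60$. So $D_j\cdot C=3j-24m\le0$, and
\[
(D_j')^2=j^2-60m^2+(3j-24m)^2=10\Big(\big(j-\tfrac{36}{5}m\big)^2-\tfrac{6}{25}m^2\Big),
\qquad
D_j'\cdot H=10\big(j-\tfrac{36}5m\big).
\]
Let $\tau=(36+\sqrt6)/5$. If $j<\tau m$, then $D_j'\notin\mathcal P$. If $j>\tau m$, then $D_j'\in\mathcal P$ and $(D_j')^2>0$. Lemma~\ref{lem:h0} now gives
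\[
h_{\cA_0}(m)=\sum_{\tau m<j\le8m}\big(1+5j^2-72jm+258m^2\big).
\]
Dividing by $m^3$, we get a Riemann sum that converges to
\[
\int_{\sqrt6/5}^{4/5}5\Big(x^2-\frac6{25}\Big)\,dx=\frac{12\sqrt6-8}{75}.\qedhere
\]
\end{proof}

\section{Passing to matroids}\label{sec:matroids}

Fix a hypersimplex sum $Q\subseteq\RR^N$, let $n=|N|$, and fix an integer $K\ge1$ with $Q\subseteq[0,K-1]^N$. We will recover $i_Q(m;q)$, up to a known factor, from the $q$-Ehrhart polynomials of finitely many gammoids.

\subsection{Splitting coordinates}
Given $\ba\in\ZZ_{>0}^N$, let $\widetilde N=\{(i,c):i\in N,\ 1\le c\le a_i\}$. Define $\sigma:\RR^{\widetilde N}\to\RR^N$ by $\sigma(w)_i=\sum_cw_{i,c}$. For $\bb\in\ZZ_{\ge0}^N$ with $a_i\ge b_i+K$ for all $i$, put
\[
P(\ba,\bb)=\{w\in[0,1]^{\widetilde N}:\ \sigma(w)\in Q+\bb\}.
\]
This is Helgason's construction \cite{Hel} of a matroid from a polymatroid, applied to the translate $Q+\bb$.

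\begin{lemma}\label{lem:gammoid}
The polytope $P(\ba,\bb)$ is the base polytope of a gammoid.
\end{lemma}

\begin{proof}
Since $\Delta_{1,\{i\}}$ is a unit vector, we can write $Q+\bb=\sum_h\Delta_{r_h,S_h}$. Build a directed graph with $r_h$ sources for each $h$, a middle vertex $(h,i)$ for each $i\in S_h$, and terminal set $\widetilde N$. Join every source belonging to $h$ to every $(h,i)$, and join $(h,i)$ to every terminal $(i,c)$.

Consider nonnegative flows in which one unit leaves each source and at most one unit enters each other vertex. Let $w$ record the amounts that end at the terminals. We claim that the possible vectors $w$ form $P(\ba,\bb)$.

Given a flow, the amounts $v_{h,i}$ through the middle vertices form points $v_h\in\Delta_{r_h,S_h}$, and $\sigma(w)=\sum_hv_h$. Conversely, suppose that $w\in[0,1]^{\widetilde N}$ and $\sigma(w)=\sum_hv_h$ with $v_h\in\Delta_{r_h,S_h}$. Send $v_{h,i}/r_h$ from each source of $h$ to $(h,i)$. Send $v_{h,i}w_{i,c}/\sigma(w)_i$ from $(h,i)$ to $(i,c)$, reading $0/0$ as $0$. This is a flow of the required kind, which proves the claim.

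The polytope of these flows is nonempty because $a_i\ge b_i+K$. By the integrality theorem for network flows, its vertices are integral. An integral flow is a system of vertex-disjoint paths from all the sources to terminals. So $P(\ba,\bb)$ is the convex hull of the indicator vectors of the bases of the gammoid.
\end{proof}

\subsection{The Hilbert series of a split locus}
For $a,m\ge1$ and $\beta\in\ZZ$, let $\omega_{a,m}(\beta)$ be the coefficient of $q^\beta$ in $(1-q)(1+q+\dots+q^m)^a$. Write $\Sym^\ell$ for the $\mathrm{GL}_2(\CC)$-module of forms of degree $\ell$ in two variables $X,Y$. Comparing weights gives the Clebsch--Gordan decomposition
\begin{equation}\label{eq:CG}
(\Sym^m)^{\otimes a}\cong\bigoplus_{0\le\beta\le am/2}\big({\det}^{\beta}\otimes\Sym^{am-2\beta}\big)^{\oplus\,\omega_{a,m}(\beta)} .
\end{equation}
When $\cY$ is a single point of $\ZZ^1$, the next formula is the Hilbert series of a slice of a cube, which was found by Libman and Miller \cite{LM}.

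\begin{proposition}\label{prop:split}
Let $\cY\subseteq\ZZ^N$ be finite, and let $\widetilde\cY=\{w\in\{0,\dots,m\}^{\widetilde N}:\sigma(w)\in\cY\}$. Then
\[
\Hilb(\widetilde\cY;q)=\sum_{\beta}q^{|\beta|}\prod_{i\in N}\omega_{a_i,m}(\beta_i)\cdot
\Hilb\Big(\cY\cap\prod_{i\in N}[\beta_i,\,a_im-\beta_i]\,;\,q\Big),
\]
where the sum is over all $\beta\in\ZZ^N$ with $0\le\beta_i\le a_im/2$ for all $i$.
\end{proposition}

\begin{proof}
For $s\in\CC^*$, define $g(s),g'(s)\in\mathrm{GL}_2(\CC)$ as follows. Both send $X$ to $sX$. The element $g(s)$ fixes $Y$, and $g'(s)$ fixes $X+Y$. Both have determinant $s$.

Let $U$ be a finite-dimensional polynomial representation of $\mathrm{GL}_2(\CC)^N$. For $z\in\ZZ^N$, let $U[z]$ be the subspace on which $(g(s_i))_{i\in N}$ acts by $\prod s_i^{z_i}$. Let $U_{\le j}$ be the sum of the subspaces on which $(g'(s),\dots,g'(s))$ acts by $s^l$ with $l\le j$. Let $r_j(U)$ be the rank of the projection
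\[
U_{\le j}\longrightarrow\bigoplus_{z\in\cY}U[z]
\]
along the other spaces $U[z]$. This number depends only on the isomorphism class of $U$, and it is additive over direct sums.

Identify a function $p$ on $\{0,\dots,\ell\}$ with the form $\sum_u p(u)\binom{\ell}{u}X^uY^{\ell-u}\in\Sym^\ell$. The indicator function of $u$ then has eigenvalue $s^u$ under $g(s)$. The function $u\mapsto\binom uj$ corresponds to $\binom{\ell}{j}X^j(X+Y)^{\ell-j}$, so it has eigenvalue $s^j$ under $g'(s)$.

Taking tensor products identifies $U=\bigotimes_i(\Sym^m)^{\otimes a_i}$ with the space of functions on $\{0,\dots,m\}^{\widetilde N}$. The subspace $U[z]$ consists of the functions supported on $\sigma^{-1}(z)$. The subspace $U_{\le j}$ consists of the polynomial functions of degree at most $j$. The projection is restriction to $\widetilde\cY$, so
\[
r_j(U)=\dim\CC[\widetilde\cY]_{\le j}.
\]

In the same way, identify $U_\beta=\bigotimes_i({\det}^{\beta_i}\otimes\Sym^{a_im-2\beta_i})$ with the functions on the lattice points of $\prod_i[0,a_im-2\beta_i]$. The determinants shift the weight $z$ by $\beta$ and the degree $j$ by $|\beta|$. Therefore
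\[
r_j(U_\beta)=\dim\CC\Big[\cY\cap\prod_i[\beta_i,a_im-\beta_i]\Big]_{\le j-|\beta|}.
\]
By \eqref{eq:CG}, the module $U$ is the direct sum of $\prod_i\omega_{a_i,m}(\beta_i)$ copies of each $U_\beta$. Taking differences in $j$ gives the formula.
\end{proof}

Call a pair of integers $(a,b)$ \emph{admissible} if $b\ge0$ and $a\ge2b+2K$. For $m\ge1$ and $e\in\ZZ^N$, let
\[
\cZ_m(e)=\{z\in mQ\cap\ZZ^N:\ z_i\ge e_i\text{ for all }i\}.
\]

\begin{lemma}\label{lem:expand}
Suppose that $(a_i,b_i)$ is admissible for every $i\in N$. Then for $m\ge1$,
\[
q^{-m|\bb|}\,i_{P(\ba,\bb)}(m;q)=\sum_{\substack{e\in\ZZ^N\\ e_i<Km\ \forall i}}q^{|e|}\prod_{i\in N}\omega_{a_i,m}(b_im+e_i)\cdot\Hilb(\cZ_m(e);q).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:split} to $\cY=(mQ\cap\ZZ^N)+m\bb$. The set $\widetilde\cY$ is then the set of lattice points of $mP(\ba,\bb)$. Every $y\in\cY$ has
\[
y_i<(b_i+K)m\le a_im/2,
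\]
so the upper bounds $y_i\le a_im-\beta_i$ hold automatically. The terms with some $\beta_i\ge(b_i+K)m$ vanish, because their loci are empty. Now substitute $\beta=m\bb+e$, and note that $\omega_{a,m}$ vanishes on negative integers.
\end{proof}

\subsection{Cancelling the truncations}
If all $e_i\le0$, then $\cZ_m(e)$ is the whole set $mQ\cap\ZZ^N$. We now find a combination of the weights in Lemma~\ref{lem:expand} that is supported on such $e$.

\begin{lemma}\label{lem:spline}
There are a finite set $I$ of admissible pairs, polynomials $c_{a,b}\in\ZZ[m]$ for $(a,b)\in I$, a nonzero polynomial $\gamma_0\in\QQ[m]$, and integers $u\ge1$ and $v\ge0$ with the following property. For every $m\ge u$, the function
\[
G_m(e)=\sum_{(a,b)\in I}c_{a,b}(m)\,\omega_{a,m}(bm+e)
\]
vanishes for $-vm-u<e<Km$ and takes the value $\gamma_0(m)$ at $e=-vm-u$.
\end{lemma}

\begin{proof}
We first show that $\omega_{a,m}$ is piecewise polynomial. For $a\ge2$ and an integer $l\le a-2$, define a polynomial in $\beta$ and $m$ by
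\[
p_{a,l}(\beta,m)=\sum_{i=0}^{l}(-1)^i\binom ai\binom{\beta-i(m+1)+a-2}{a-2}.
\]
It is zero if $l<0$. We claim that
\begin{equation}\label{eq:piecewise}
\omega_{a,m}(\beta)=p_{a,l}(\beta,m)\qquad\text{whenever }lm\le\beta<(l+1)m .
\end{equation}
Expanding $(1-q^{m+1})^a/(1-q)^{a-1}$ gives the same sum, taken over those $i\ge0$ with $i(m+1)\le\beta$. All such $i$ are at most $l$. If $0\le i\le l$ and $i(m+1)>\beta$, then
\[
-(a-2)\le-i\le\beta-i(m+1)\le-1.
\]
The polynomial $\binom{x+a-2}{a-2}$ vanishes at the integers $x$ in this range, so the extra terms are zero. This proves \eqref{eq:piecewise}.

Let $I$ be the set of admissible pairs with $a\le A$. For unknowns $c_{a,b}\in\QQ(m)$ and an integer $j\le K-1$, put
\[
G^{(j)}(e,m)=\sum_{(a,b)\in I}c_{a,b}(m)\,p_{a,b+j}(bm+e,m).
\]
This is defined because $b+j\le a/2-1\le a-2$. It is a polynomial in $e$ of degree at most $A-2$. So the conditions
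\[
G^{(0)}=G^{(1)}=\dots=G^{(K-1)}=0
\]
amount to at most $K(A-1)$ homogeneous linear equations over $\QQ(m)$. The number of unknowns is $|I|\ge(A-2K)^2/4$. For large $A$ there is therefore a nonzero solution. After clearing denominators, we may assume that all $c_{a,b}$ lie in $\ZZ[m]$. By \eqref{eq:piecewise},
\[
G_m(e)=G^{(j)}(e,m)\qquad\text{for }jm\le e<(j+1)m\text{ and }j\le K-1.
\]

Let $B$ be the largest $b$ for which some $c_{a,b}$ is nonzero. Then
\[
G^{(-B)}(e,m)=\sum_ac_{a,B}(m)\binom{Bm+e+a-2}{a-2}\neq0,
\]
because the binomial coefficients have distinct degrees in $e$. So there is a largest $j\le K-1$ with $G^{(j)}\ne0$, and this $j$ is negative. Write it as $-v-1$ with $v\ge0$.

Since $G^{(-v-1)}$ is a nonzero polynomial, there is a least integer $u\ge1$ such that
\[
\gamma_0(m)=G^{(-v-1)}(-vm-u,\,m)
\]
is a nonzero polynomial in $m$. For $m\ge u$, the integers $-vm-u,\dots,-vm-1$ all lie in the interval where $G_m$ agrees with $G^{(-v-1)}$. The lemma follows from the choices of $v$ and $u$.
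\end{proof}

\begin{example}
Let $K=1$. For $0\le e<m$, formula \eqref{eq:piecewise} gives $\omega_{4,m}(m+e)=\binom{m+e+2}{2}-4\binom{e+1}{2}$. It follows that
\[
G_m(e)=2\,\omega_{4,m}(m+e)+6\,\omega_{4,m}(e)-2(m+4)\,\omega_{3,m}(e)-m(m+1)\,\omega_{2,m}(e)
\]
vanishes for $0\le e<m$. On the other hand, $G_m(-1)=m(m+1)$. So here $v=0$ and $u=1$.
\end{example}

\begin{proposition}\label{prop:cancel}
With the notation of Lemma~\ref{lem:spline}, for all $m\ge u$ we have
\[
\sum_{(\ba,\bb)}\ \prod_{i\in N}c_{a_i,b_i}(m)\cdot q^{-m|\bb|}\,i_{P(\ba,\bb)}(m;q)
=\Big(\sum_{e\le-vm-u}G_m(e)\,q^e\Big)^{n}\,i_Q(m;q).
\]
The sum on the left runs over all choices of a pair $(a_i,b_i)\in I$ for each $i\in N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:expand}, the left side equals
\[
\sum_{\substack{e\in\ZZ^N\\ e_i<Km\ \forall i}}q^{|e|}\prod_{i\in N}G_m(e_i)\cdot\Hilb(\cZ_m(e);q).
\]
By Lemma~\ref{lem:spline}, a term vanishes unless every $e_i$ is at most $-vm-u$. In each remaining term we have $\cZ_m(e)=mQ\cap\ZZ^N$, so the sum factors as stated.
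\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:universal}
Let $\cA$ be a rational weighted arrangement. There are gammoids $M_1,\dots,M_s$, polynomials $c_1,\dots,c_s\in\ZZ[m]$, a nonzero polynomial $\gamma\in\QQ[m]$, and integers $\alpha_1,\dots,\alpha_s,\delta$ with the following property. For all large $m$, the expression
\[
F_m(q)=\sum_{j=1}^sc_j(m)\,q^{\alpha_jm+\delta}\,i_{P_{M_j}}(m;q^{-1})
\]
lies in $\ZZ[q]$, and $F_m(0)=\gamma(m)\,h_\cA(m)$.
\end{theorem}

\begin{proof}
Take $Q$ and $k$ from Theorem~\ref{thm:sums}, and apply Proposition~\ref{prop:cancel} to $Q$. The right side of that identity is a Laurent polynomial in $q$ with integer coefficients. Its degree is at most
\[
\kappa=km-n(vm+u),
\]
and its coefficient of $q^\kappa$ is $\gamma_0(m)^nh_\cA(m)$.

Replace $q$ by $q^{-1}$ in the identity and multiply by $q^\kappa$. By Lemma~\ref{lem:gammoid}, the left side now has the required form. The term indexed by $(\ba,\bb)$ has $\alpha=k-nv+|\bb|$, and we take $\delta=-nu$ and $\gamma=\gamma_0^n$.
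\end{proof}

\begin{theorem}\label{thm:main}
There is a gammoid $M$ such that $\Ehr_{P_M}(t,q)$ is not D-finite. In particular, $M$ is representable over $\QQ$, the series $\Ehr_{P_M}(t,q)$ is neither rational nor algebraic, and the harmonic algebra $\cH_{P_M}$ is not finitely generated.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:universal} to the arrangement $\cA_0$ of Proposition~\ref{prop:example}, and let its conclusion hold for $m\ge m_0$. Put
\[
F(t,q)=\sum_{m\ge m_0}F_m(q)\,t^m\in\ZZ[q][[t]].
\]
Up to a polynomial in $t$ over $\QQ(q)$, this series equals
\[
q^\delta\sum_{j=1}^s c_j\Big(t\frac{d}{dt}\Big)\,\Ehr_{P_{M_j}}(q^{\alpha_j}t,\,q^{-1}).
\]
So if all the series $\Ehr_{P_{M_j}}(t,q)$ were D-finite, then $F$ would be D-finite.

For $m\ge m_0$, the coefficient of $t^m$ in $F(t,0)$ is $\gamma(m)h_{\cA_0}(m)$. By Proposition~\ref{prop:example}, it is asymptotic to $c\,m^{3+\deg\gamma}$, where $c$ is a nonzero rational multiple of $12\sqrt6-8$. Lemma~\ref{lem:series} shows that $F$ is not D-finite. Hence one of the $M_j$ has the required property.

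A finitely generated bigraded subalgebra of a polynomial ring has a rational Hilbert series. This gives the statement about $\cH_{P_M}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Conjecture~\ref{conj:RR} holds for positroids by \cite{KMT} and fails for gammoids by Theorem~\ref{thm:main}. We made no attempt to keep the ground sets small, and Proposition~\ref{prop:cancel} does not single out one matroid.

\begin{problem}
Find an explicit small matroid whose $q$-Ehrhart series is not rational.
\end{problem}

Our matroids have large sets of interchangeable elements, and Proposition~\ref{prop:split} depends on this feature. The argument does not decide the conjecture for several other familiar classes.

\begin{problem}
Does Conjecture~\ref{conj:RR} hold for the base polytopes of graphic matroids, or of sparse paving matroids?
\end{problem}

\end{document}
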